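\documentclass[11pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{latexsym}
\newtheorem{theo}{Theorem}[section]
\newtheorem{theorem}[theo]{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{fact}[theo]{Fact}
\newtheorem{defn}[theo]{Definition}
\newtheorem{problem}[theo]{Problem}
\def\CP{{\mathcal P}}

\title{Local resilience of the hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study what remains of the $n$-dimensional hypercube when an adversary deletes up to $k$ edges at every vertex. A perfect matching is guaranteed exactly when $k<\sqrt n$; this answers a question of Sudakov and Vu and follows quickly from Huang's sensitivity theorem. Our main result is that, for $k$ up to order $\sqrt{n/\log n}$, the vertices can still be partitioned into at most $(1+o(1))4^k$ cycles, and that one cycle suffices if slightly more than half of every cut survives. The constants $4$ and $1/2$ are best possible.
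\end{abstract}

\section{The question}

Dirac's theorem can be read as a statement about robustness: a complete graph stays hamiltonian as long as each vertex loses less than about half of its edges. Sudakov and Vu \cite{SV} proposed to look for such statements about other graphs and other properties.

\begin{defn}
Let $\CP$ be a monotone increasing property of a graph $\Gamma$. The local resilience of $\Gamma$ with respect to $\CP$ is the smallest possible maximum degree of a subgraph $H$ for which $\Gamma-H$ does not have $\CP$.
\end{defn}

They proved that the local resilience of hamiltonicity is asymptotically half the degree in random and in pseudo-random graphs, and Lee and Sudakov \cite{LS} later extended this to $G(n,p)$ for all $p\gg\log n/n$. These arguments depend on strong expansion. The first new question raised in \cite{SV}, however, concerns a graph which expands poorly, the hypercube $Q^n$.

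\vskip2mm
\centerline{\it How many edges per vertex does it take to destroy all perfect matchings of $Q^n$?}
\vskip2mm

For hamiltonicity the literal answer is $1$, since the removal of one matching disconnects $Q^n$. So the question about cycles has to be asked differently.

\vskip2mm
\centerline{\it After such a deletion, how few cycles are needed to partition the vertices,}
\centerline{\it and when is one enough?}
\vskip2mm

Hamilton cycles in hypercubes with faulty edges have a large literature. For example, Chan and Lee \cite{CL} showed that $2n-5$ edges can be deleted provided that the minimum degree stays at least two. The case when the deleted edges form a matching was settled by Dimitrov, Dvo\v r\'ak, Gregor and \v Skrekovski \cite{DDGS}; see also \cite{DS}. Long \cite{Lo} proved that a subgraph of minimum degree $n-k\ge2$ has a cycle of length at least $2^{n-k}$, but this says nothing about the other vertices. For random deletions, the hamiltonicity threshold was found by Condon, Espuny D\'iaz, Gir\~ao, K\"uhn and Osthus \cite{CEGKO}. We know of no earlier result on spanning systems of few cycles which allows an arbitrary deleted graph of maximum degree larger than one.

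\section{The resilience of the hypercube}

The vertex set of $Q^n$ is $V=\{0,1\}^n$. A vertex is {\em even} or {\em odd} according to the sum of its coordinates. A {\em $2$-factor} is a collection of vertex-disjoint cycles which covers $V$. For $S\subseteq V$, we write $\partial S$ for the set of edges of $Q^n$ with exactly one end in $S$, and $\partial_GS$ for the set of those which lie in a subgraph $G$.

\subsection{Perfect matching}

If all edges inside a set of more than $2^{n-1}$ vertices are deleted, then no perfect matching is left. By K\H onig's theorem, every way of destroying the perfect matchings involves such a deletion. Hence the first question is equivalent to the problem of Chung, F\"uredi, Graham and Seymour \cite{CFGS} on large induced subgraphs of the cube, which Huang \cite{Hu} solved in his proof of the sensitivity conjecture.

\begin{theorem}\label{t:matching}
The local resilience of $Q^n$ with respect to having a perfect matching is $\lceil\sqrt n\,\rceil$.
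\end{theorem}

This theorem is only a translation of \cite{CFGS} and \cite{Hu}. We prove it in Section 3, together with an extension which is needed for the new results below.

\subsection{Partitions into cycles}

By deleting all edges in $k$ directions we get $2^k$ components, so at least $2^k$ cycles may be needed. Parity lets the adversary do much better. Call a set {\em balanced} if it contains equally many even and odd vertices. Comparing the sums of the degrees of its even and odd vertices gives the following.

\begin{fact}\label{f:parity}
Let $G\subseteq Q^n$ and let $S$ be balanced. If all edges of $\partial_GS$ leave $S$ from vertices of the same parity, then no $2$-factor of $G$ uses any of them.
\end{fact}

Let $2\le k\le n/2$ and let $w(x)$ be the sum of the first $2k-2$ coordinates of $x$. The sets
$$S^-=\{x: w(x)\le k-2\}\quad\text{and}\quad S^+=\{x: w(x)\ge k\}$$
are balanced. The other vertices form $\binom{2k-2}{k-1}$ subcubes of dimension $n-2k+2$, with no edges between them. Delete the edges which leave $S^-$ from an even vertex and the edges which leave $S^+$ from an odd vertex. A vertex of $S^-\cup S^+$ loses at most $k$ edges, and every other vertex loses $k-1$. By Fact \ref{f:parity}, each of the subcubes is a union of cycles in every $2$-factor. This proves

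\begin{fact}\label{f:many}
For $2\le k\le n/2$, there is a spanning subgraph of $Q^n$ with minimum degree $n-k$ in which every $2$-factor has at least $\binom{2k-2}{k-1}=\Omega(4^k/\sqrt k)$ cycles, one of them of length at most $2^{n-2k+2}$.
\end{fact}

Our first main theorem says that nothing much worse can happen.

\begin{theorem}\label{t:cycles}
Let $1\le k\le\frac1{20}\sqrt{n/\log n}$ with $n$ sufficiently large. Every spanning subgraph of $Q^n$ with minimum degree at least $n-k$ has a $2$-factor all of whose cycles have length at least $(1-o(1))2^{n-2k}$. In particular, its vertices can be partitioned into at most $(1+o(1))4^k$ cycles.
\end{theorem}

The bound on the length is sharp up to a constant factor, and the bound on the number of cycles is sharp up to a factor $O(\sqrt k)$. Consequently, for $2\le t\le\frac1{10}\sqrt{n/\log n}$,

\vskip2mm
\centerline{\it the local resilience of $Q^n$ with respect to having a $2$-factor}
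\centerline{\it with at most $2^t$ cycles is $t/2+O(\log t)$.}
\vskip2mm

\noindent
For $k\ge\sqrt n$ there may be no $2$-factor at all, by Theorem \ref{t:matching}. Thus our range of $k$ falls short of the best conceivable one by a factor $O(\sqrt{\log n})$. We have not been able to close this gap.

\subsection{Hamiltonicity}

In a complete graph it is enough to keep half of the edges at each vertex. In the cube one must also look at larger cuts. Let $S=\{x:x_1=0\}$ and delete the edges which leave $S$ from an even vertex. This is the obstruction found in \cite{DDGS}, and by Fact \ref{f:parity} it leaves no Hamilton cycle. On the other hand, the ends of each deleted edge are joined by a surviving path with directions $2,1,2$, and these paths are edge-disjoint. So every cut contains at least as many surviving edges as deleted ones.

\begin{fact}
For $n\ge2$, there is a non-hamiltonian spanning subgraph $G$ of $Q^n$ with minimum degree $n-1$ such that $|\partial_GS|\ge\frac12|\partial S|$ for all $S\subseteq V$.
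\end{fact}

Our second main theorem is an analogue of Dirac's theorem, and shows that $1/2$ is the right constant.

\begin{theorem}\label{t:dirac}
Let $n$ be sufficiently large and let $G$ be a spanning subgraph of $Q^n$ with minimum degree at least $n-\frac1{20}\sqrt{n/\log n}$. If
$$|\partial_GS|\ge\Big(\frac12+\frac1{\sqrt n}\Big)|\partial S|\qquad\text{for all }S\subseteq V,$$
then $G$ is hamiltonian.
\end{theorem}

For example, if $k$ is as in Theorem \ref{t:cycles}, then $Q^n$ stays hamiltonian after the deletion of any $k2^{n-2k-1}$ edges with at most $k$ of them at each vertex. Both theorems follow from a single more precise statement, which we prove in Section 4.

\vspace{0.3cm}
\noindent
{\bf Notation.}\, We write $x^a$ for the vertex obtained from $x$ by changing coordinate $a$, and say that the edge $xx^a$ has {\em direction} $a$. For an edge $f=xy$ of another direction, $f^a$ is the edge $x^ay^a$. For $D\subseteq[n]$, a {\em $D$-cube} is a subcube obtained by fixing all coordinates outside $D$. Distances are Hamming distances, and the distance between two sets of vertices is the least distance between their elements. A set $S$ {\em splits} a set of vertices if it contains some but not all of them. The symbol $\log$ stands for the natural logarithm. We use the edge-isoperimetric inequality \cite{Ha}
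\begin{equation}\label{e:iso}
|\partial S|\ge|S|\log_2\big(2^n/|S|\big)\qquad\text{for all non-empty }S\subseteq V.
\end{equation}

\section{Perfect matchings}

We need the spectral form of Huang's theorem, and include his proof since it is short.

\begin{lemma}[Huang \cite{Hu}]\label{l:huang}
If $U$ is a set of more than $2^{m-1}$ vertices of $Q^m$, then the adjacency matrix of $Q^m[U]$ has an eigenvalue which is at least $\sqrt m$. In particular, $Q^m[U]$ has maximum degree at least $\sqrt m$.
\end{lemma}

\noindent{\bf Proof.}\, Define
$$A_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad A_m=\begin{pmatrix}A_{m-1}&I\\I&-A_{m-1}\end{pmatrix}.$$
Then $A_m$ is a signing of the adjacency matrix of $Q^m$, it has trace zero, and $A_m^2=mI$. Its eigenspace for $\sqrt m$ therefore has dimension $2^{m-1}$, and contains a non-zero vector which vanishes outside $U$. Taking absolute values of the coordinates, we get a vector whose Rayleigh quotient for $Q^m[U]$ is at least $\sqrt m$. \hfill$\Box$

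\vspace{0.2cm}
\noindent{\bf Proof of Theorem \ref{t:matching}.}\, If $Q^n-H$ has no perfect matching, then by K\H onig's theorem it has an independent set $U$ with $|U|>2^{n-1}$. As $Q^n[U]\subseteq H$, Lemma \ref{l:huang} gives $\Delta(H)\ge\sqrt n$. Conversely, it is shown in \cite{CFGS} that $Q^n$ has an induced subgraph on $2^{n-1}+1$ vertices with maximum degree at most $\lceil\sqrt n\,\rceil$. Deleting its edges leaves no perfect matching. \hfill$\Box$

\vspace{0.2cm}
To join cycles we will have to prescribe some edges of the matching. This is not possible for arbitrary edges: if just one edge of some direction survives, then it lies in no perfect matching. Given $H\subseteq Q^m$, call an edge $f$ of $Q^m$ {\em good} if $f\notin H$ and at most $m/4$ of the $m-1$ edges $f^b$ belong to $H$.

\begin{lemma}\label{l:prescribed}
Let $m$ be sufficiently large and let $H\subseteq Q^m$ satisfy $\Delta(H)\le k\le\sqrt m/5$.

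\noindent $(i)$\, Every vertex is incident with at most $5k$ edges of $Q^m$ which are not good.

\noindent $(ii)$\, Let $K$ be a matching of good edges, each of which is within distance $2$ of at most one other edge of $K$. Then $Q^m-H$ has a perfect matching containing $K$.
\end{lemma}

\noindent{\bf Proof.}\, (i)\, Fix a vertex $x$. There are at most $km$ pairs $(f,b)$ such that $f$ is an edge at $x$ and $f^b\in H$, because $f^b$ is an edge at $x^b$. So at most $4k$ edges $f$ occur in more than $m/4$ of these pairs. At most $k$ further edges at $x$ lie in $H$.

(ii)\, Suppose not. By K\H onig's theorem, $Q^m-H$ has an independent set $U$ which avoids the vertices of $K$ and satisfies $|U|>2^{m-1}-|K|$. Then $Q^m[U]\subseteq H$.

Let $f=xy\in K$. If $x^b$ and $y^b$ both lie in $U$, then $f^b\in H$. Since $f$ is good, the numbers of neighbors of $x$ and of $y$ in $U$ add up to at most $m+m/4$. Hence we can choose an end of $f$ with at most $5m/8$ neighbors in $U$. Let $P$ be the set of the chosen ends. Then $|U\cup P|>2^{m-1}$, and each vertex of $P$ is within distance $2$ of at most one other vertex of $P$.

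Let $N$ be the $P\times U$ adjacency matrix in $Q^m$. The diagonal entries of $NN^T$ are at most $5m/8$. Each row has at most one non-zero entry off the diagonal, and that entry is at most $2$. Thus $\|N\|^2\le5m/8+2$. The graphs $Q^m[U]$ and $Q^m[P]$ have maximum degrees at most $k$ and $1$. So the adjacency matrix of $Q^m[U\cup P]$ has norm at most
$$\max\{k,1\}+\sqrt{5m/8+2}<\sqrt m,$$
where we used $1/5+\sqrt{5/8}<1$. This contradicts Lemma \ref{l:huang}. \hfill$\Box$

\section{Cycles}

Here is the precise form of our main result.

\begin{theorem}\label{t:main}
Let $n$ be sufficiently large, let $H\subseteq Q^n$ satisfy $\Delta(H)\le k\le\frac1{20}\sqrt{n/\log n}$, and let $G=Q^n-H$. Then $G$ has a $2$-factor in which the vertex set $S$ of every cycle of length at most $2^{n-1}$ satisfies
$$|\partial_GS|<\Big(\frac12+\frac1{\sqrt n}\Big)|\partial S|.$$
\end{theorem}

\noindent{\bf Proof of Theorems \ref{t:cycles} and \ref{t:dirac}.}\, Take the $2$-factor given by Theorem \ref{t:main}. Under the hypothesis of Theorem \ref{t:dirac}, it has no cycle of length at most $2^{n-1}$, so it is a Hamilton cycle. In general, if $S$ is the vertex set of such a cycle, then by (\ref{e:iso})
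$$k|S|\ge|\partial_HS|>\Big(\frac12-\frac1{\sqrt n}\Big)|S|\log_2\big(2^n/|S|\big).$$
As $k=o(\sqrt n)$, this gives $\log_2(2^n/|S|)\le2k+o(1)$, which proves Theorem \ref{t:cycles}. \hfill$\Box$

\vspace{0.2cm}
We also check the example after Theorem \ref{t:dirac}. Suppose that $e(H)\le k2^{n-2k-1}$ and $0<|S|\le2^{n-1}$, and put $s=\min\{|S|,2^{n-2k-1}\}$. Then $|\partial_HS|\le ks$, while (\ref{e:iso}) and the concavity of $x\log_2(2^n/x)$ give $|\partial S|\ge(2k+1)s$. Since $k/(2k+1)\le1/2-1/\sqrt n$, Theorem \ref{t:dirac} applies.

\vspace{0.2cm}
The rest of this section proves Theorem \ref{t:main}. We start from a union of two perfect matchings. The first is fixed, and forces every cycle to pass through at least $n^{60}$ layers in a given order. The second lies inside the layers and contains a sparse random set of edges. Parallel pairs of these edges form squares, along which we join the cycles.

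The difficulty is that Lemma \ref{l:prescribed} gives no control over the rest of the second matching, so the cycles depend on the random choices in an unknown way. The layers overcome this. A union of cycles is determined by its vertices in the first layer, and there are few enough possibilities for a union bound. Moreover, the places where it enters a layer do not depend on the random choices made in that layer. This will show that every union of the final cycles is close to a union of large cells fixed in advance. A second union bound, over the unions of cells, finishes the proof.

Joining cycles along squares is a standard device for hypercubes, and is used for instance in \cite{CEGKO}. The second union bound is in the spirit of Ajtai, Koml\'os and Szemer\'edi \cite{AKS}.

\subsection{Layers}

Put $L=\lceil60\log_2n\rceil$ and $T=2^L\ge n^{60}$. Partition $[n]$ into sets $A,B_1,\ldots,B_L$ with $|B_j|=\lfloor n/(2L)\rfloor$, and let $m=|A|$. Then
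$$m\ge n/2,\qquad k\le\sqrt m/5,\qquad |B_j|>k^2.$$
For $x\in V$, let $\pi(x)\in\{0,1\}^L$ be the vector whose $j$-th coordinate is the parity of $\sum_{b\in B_j}x_b$. Fix a Hamilton cycle $g_0,\ldots,g_{T-1}$ of $Q^L$, with indices taken modulo $T$. We call the sets $W_i=\pi^{-1}(g_i)$ {\em layers}, and the $A$-cubes {\em fibers}. Every fiber lies in one layer.

\begin{lemma}\label{l:layers}
The graph $G$ has a perfect matching $M$ which, for every $i$, joins the odd vertices of $W_i$ to the even vertices of $W_{i+1}$.
\end{lemma}

\noindent{\bf Proof.}\, Let $g_i$ and $g_{i+1}$ differ in coordinate $j$. A step in a direction from $B_j$ takes odd vertices of $W_i$ to even vertices of $W_{i+1}$, and conversely. So the union of these two sets is a disjoint union of $B_j$-cubes. As $k<\sqrt{|B_j|}$, Theorem \ref{t:matching} gives a perfect matching of $G$ in each of these cubes. Let $M$ be the union of these matchings over all $i$. \hfill$\Box$

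\vspace{0.2cm}
We fix $M$ from now on. If $M'$ is a perfect matching of $G$ whose edges lie inside fibers, then $M\cup M'$ is a $2$-factor. Start at an even vertex of $W_0$, follow $M'$ and $M$ alternately, and stop on reaching an odd vertex of $W_{T-1}$. We call the resulting path a {\em strand}. It has one even and one odd vertex in each layer, and the strands partition $V$.

For a set $\Sigma$ of even vertices of $W_0$, let $S(\Sigma)$ be the union of the strands which start in $\Sigma$. We record three properties.
\begin{itemize}
\item $|S(\Sigma)|=2T|\Sigma|$.
\item The vertex set of any union of cycles of $M\cup M'$ has the form $S(\Sigma)$.
\item For $0\le i<T$, the even vertices of $S(\Sigma)\cap W_i$ are determined by $\Sigma$ and the restriction of $M'$ to $W_0\cup\cdots\cup W_{i-1}$.
\end{itemize}

\subsection{Frames and cells}

From now on, a {\em good edge} is an edge of a fiber which is good in that fiber, in the sense of Section 3. A {\em frame} is a pair $\{f,f^b\}$ of good edges, with $b\in[n]$, such that the other two sides of the square which they span belong to $G$. The {\em diagonal} of a frame is the pair of its even vertices. An {\em item} is a good edge or a frame. An item is {\em inner} if it lies in one fiber; thus the inner items are the good edges and the frames with $b\in A$. Each vertex belongs to at most $m+m(n-1)\le n^2$ items.

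The next lemma is the source of the constant $1/2$.

\begin{lemma}\label{l:cut}
If $0<|S|\le2^{n-1}$ and $|\partial_GS|\ge(1/2+1/\sqrt n)|\partial S|$, then $S$ splits at least $|S|/n$ items.
\end{lemma}

\noindent{\bf Proof.}\, Let $S$ split $X$ good edges and $Y$ frames. Consider the pairs $(h,a)$, where $h\in\partial_GS$ and $a\in A$ is not the direction of $h$. There are at least $(m-1)|\partial_GS|$ of them. Let $f$ and $f'$ be the two edges of direction $a$ which join $h$ to $h^a$. Each pair is of one of the following four kinds.
\begin{enumerate}
\item One of $f,f'$ is not good. By Lemma \ref{l:prescribed}(i), there are at most $10k|\partial_GS|$ such pairs.
\item Both are good and one of them lies in $\partial S$. An edge lies in $n-1$ squares, so there are at most $2nX$ such pairs.
\item Both are good, neither lies in $\partial S$, and $h^a\in H$. Then $h^a\in\partial_HS$, so there are at most $m|\partial_HS|$ such pairs.
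\item Both are good, neither lies in $\partial S$, and $h^a\in G$. Then $\{f,f'\}$ is a frame split by $S$, so there are at most $2Y$ such pairs.
\end{enumerate}
It follows that
$$2n(X+Y)\ge m\big(|\partial_GS|-|\partial_HS|\big)-(10k+1)|\partial S|\ge\big(\sqrt n-10k-1\big)|\partial S|\ge\frac{\sqrt n}{2}|\partial S|.$$
By (\ref{e:iso}) we have $|\partial S|\ge|S|$, and so $X+Y\ge|S|/(4\sqrt n)\ge|S|/n$. \hfill$\Box$

\begin{lemma}\label{l:cells}
There is a partition of $V$ into sets, called cells, with the following properties.

\noindent $(i)$\, Each cell has between $2n^{18}$ and $2n^{20}$ vertices.

\noindent $(ii)$\, If $S$ splits no edge of $M$ and splits $r$ cells, then $S$ splits the diagonals of at least $r$ inner frames.
\end{lemma}

\noindent{\bf Proof.}\, Let $J$ be the graph on the even vertices whose edges are the diagonals of inner frames. Its maximum degree is at most $n^2/2$. Fix an even vertex $x$ and consider the ordered pairs of distinct directions $a,b\in A$. The edges of direction $a$ at $x$ and at $x^b$ form a frame unless one of them is not good, or one of the edges of direction $b$ at $x$ and at $x^a$ lies in $H$. This excludes at most $10km+2km$ pairs. So $J$ has minimum degree at least $(m(m-1)-12km)/2\ge m^2/3$.

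Let $N_j$ be the set of vertices in the component of $x$ in $J$ which are at Hamming distance $2j$ from $x$. For $j<10$, each vertex of $N_j$ has at least $m^2/3-2jm\ge m^2/4$ neighbors in $N_{j+1}$, while each vertex of $N_{j+1}$ has at most $\binom{2j+2}2$ neighbors in $N_j$. Hence $|N_{10}|=\Omega(m^{20})$, and every component of $J$ has at least $n^{18}$ vertices.

Take a rooted spanning tree of a component. Repeatedly remove a minimal subtree which consists of a vertex with all its remaining descendants and has at least $n^{18}$ vertices. By minimality, each piece has at most $n^{20}/2$ vertices. When fewer than $n^{18}$ vertices remain, add them to the last piece. In this way the even vertices are partitioned into sets which are connected in $J$ and have between $n^{18}$ and $n^{20}$ elements. Form a cell from each of these sets by adding the partners of its vertices in $M$. Then (i) holds.

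If $S$ splits a cell but no edge of $M$, then it splits the even part of the cell, and therefore splits an edge of $J$ inside the cell. Different cells give different edges of $J$, which proves (ii). \hfill$\Box$

\vspace{0.2cm}
We fix the cells now, before making any random choice.

\subsection{A random matching}

{\em Mark} each good edge independently with probability $n^{-4}$. The {\em zone} of an item $I$ is the set of good edges within distance $2$ of $I$, where for an inner item we include only the edges of its own fiber. We call $I$ {\em active} if the marked edges in its zone are exactly the edges of $I$. Whether an inner item is active depends only on the marks in its fiber.

For a fiber $F$, let $K_F$ be the set of edges of the active inner items in $F$. Suppose that $f$ is an edge of such an item $I$. Any other edge of $K_F$ within distance $2$ of $f$ is a marked edge in the zone of $I$. So it is the second edge of $I$, which is disjoint from $f$. Thus $K_F$ satisfies the hypothesis of Lemma \ref{l:prescribed}(ii). Extend $K_F$ to a perfect matching of $G[F]$ by a fixed rule which depends only on the marks in $F$. Let $M'$ be the union of these matchings. Strands will always refer to this $M'$.

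\begin{lemma}\label{l:active}
The edges of every active item belong to $M'$, and no good edge belongs to two active frames.
\end{lemma}

\noindent{\bf Proof.}\, The first claim is clear for inner items. If an active frame is not inner, then its two edges lie in different fibers, and each of them is an active item by itself.

Now suppose that $\{f,f'\}$ and $\{f,f''\}$ are different active frames. If one of them, say the first, is not inner, then its zone contains the marked edge $f''$. The same is true if both are inner. In either case $\{f,f'\}$ is not active, a contradiction. \hfill$\Box$

\vspace{0.2cm}
Put $\theta=n^{-16}$.

\begin{lemma}\label{l:sample}
For any fixed family of $D$ items, the probability that fewer than $\theta D$ of them are active is at most $e^{-\theta D}$.
\end{lemma}

\noindent{\bf Proof.}\, A zone has at most $4n^3$ edges, so each item is active with probability at least $n^{-8}(1-n^{-4})^{4n^3}\ge n^{-8}/2$. Two items with intersecting zones are within distance $5$, and there are at most $4n^5\cdot n^2$ items within distance $5$ of a given one. So we can greedily select at least $D/(4n^7)$ items of the family with pairwise disjoint zones. They are active independently, and the expected number $\mu$ of active ones is at least $n^{-15}D/8\ge8\theta D$. By Chernoff's inequality (see, e.g., \cite{JLR}, Theorem 2.1), the probability that at most $\mu/2$ of them are active is at most $e^{-\mu/8}\le e^{-\theta D}$. \hfill$\Box$

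\begin{lemma}\label{l:typical}
With probability $1-o(1)$, both of the following hold.

\noindent $(i)$\, Let $\Sigma$ be any non-empty set of even vertices of $W_0$. If $S(\Sigma)$ splits the diagonals of at least $n^{17}|\Sigma|$ inner frames, then one of these frames is active.

\noindent $(ii)$\, Let $R$ be any non-empty union of cells. If $R$ splits $D\ge|R|/(2n)$ items, then at least $\theta D$ of these items are active.
\end{lemma}

\noindent{\bf Proof.}\, (i)\, Fix $\Sigma$ and reveal the marks in $W_0,W_1,\ldots,W_{T-1}$, in this order. Let ${\mathcal D}_i$ be the family of inner frames in $W_i$ whose diagonal is split by $S(\Sigma)$. This family depends only on the even vertices of $S(\Sigma)\cap W_i$, so it is determined by the marks in the earlier layers. Which of its members are active depends only on the marks in $W_i$. By Lemma \ref{l:sample}, conditionally on the earlier layers, the probability that none of them is active is at most $e^{-\theta|{\mathcal D}_i|}$. Induction on the number of revealed layers now gives
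$$\mathbb{E}\Big[\mathbf{1}\big\{\text{no frame in }{\textstyle\bigcup_i}{\mathcal D}_i\text{ is active}\big\}\cdot\exp\Big(\theta\sum_i|{\mathcal D}_i|\Big)\Big]\le1.$$
By Markov's inequality, (i) fails for $\Sigma$ with probability at most $e^{-\theta n^{17}|\Sigma|}=e^{-n|\Sigma|}$. There are at most $2^{ns}$ sets $\Sigma$ of size $s$, and $\sum_{s\ge1}2^{ns}e^{-ns}=o(1)$.

(ii)\, The cells and the items do not depend on the marks. If $R$ is a union of $s$ cells and splits $D\ge|R|/(2n)$ items, then $\theta D\ge\theta n^{17}s=ns$ by Lemma \ref{l:cells}(i). So, by Lemma \ref{l:sample}, (ii) fails for $R$ with probability at most $e^{-ns}$. There are at most $2^{ns}$ unions of $s$ cells, and we conclude as before. \hfill$\Box$

\subsection{Joining the cycles}

\noindent{\bf Proof of Theorem \ref{t:main}.}\, Fix marks for which both parts of Lemma \ref{l:typical} hold, and start with the $2$-factor $M\cup M'$. Go through the active frames one at a time. By Lemma \ref{l:active}, when we reach a frame, its two edges still belong to the current $2$-factor. If they lie on different cycles, replace them by the other two sides of their square. These sides are edges of $G$, and the replacement joins the two cycles into one.

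Let $S$ be the vertex set of a cycle of the final $2$-factor. Cycles were only ever joined, so $S$ is the vertex set of a union of cycles of $M\cup M'$. In particular, $S=S(\Sigma)$ for some non-empty $\Sigma$, and $S$ splits no edge of $M\cup M'$. Moreover, the four vertices of each active frame lie on one final cycle. Therefore
\begin{equation}\label{e:nosplit}
S\text{ splits no active item.}
\end{equation}

By (\ref{e:nosplit}) and Lemma \ref{l:typical}(i), $S$ splits the diagonals of fewer than $n^{17}|\Sigma|=n^{17}|S|/(2T)$ inner frames. By Lemma \ref{l:cells}(ii), this also bounds the number of cells split by $S$. Let $R$ be the union of the cells contained in $S$. Then
$$|S\setminus R|\le2n^{20}\cdot\frac{n^{17}|S|}{2T}\le n^{-23}|S|,$$
and consequently
\begin{equation}\label{e:few}
\text{at most }n^{-21}|S|\text{ items meet }S\setminus R.
\end{equation}

Suppose now that $|S|\le2^{n-1}$ and $|\partial_GS|\ge(1/2+1/\sqrt n)|\partial S|$. By Lemma \ref{l:cut}, $S$ splits at least $|S|/n$ items. Those which do not meet $S\setminus R$ are also split by $R$. So, by (\ref{e:few}), $R$ splits at least $|S|/(2n)\ge|R|/(2n)$ items, and in particular $R$ is non-empty. By Lemma \ref{l:typical}(ii), $R$ splits at least
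$$\frac{\theta|S|}{2n}=\frac{n^{-17}|S|}2$$
active items. Each of them meets $R\subseteq S$, and hence lies inside $S$ by (\ref{e:nosplit}). As it does not lie inside $R$, it meets $S\setminus R$. This contradicts (\ref{e:few}), and the theorem follows. \hfill$\Box$

\section{Concluding remarks}

\subsection{Hadamard matrices}

Next to the question about the hypercube, \cite{SV} records a question of Kahn: how many entries of a Hadamard matrix must be changed to make it singular, if the new entries have to lie in $\{-1,1\}$ or in $\{-1,0,1\}$? The coherence argument familiar from sparse recovery gives the exact answer.

\begin{fact}
For every Hadamard matrix of order $n\ge2$, the answer in both cases is $n/2$.
\end{fact}

\noindent{\bf Proof.}\, Two rows of a Hadamard matrix $B$ differ in exactly $n/2$ places, so $n/2$ changes suffice. Conversely, let $E$ have $r$ non-zero entries, each of absolute value at most $2$, and let $(B-E)x=0$ with $x\ne0$. Then $x=B^TEx/n$, and so
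$$\|x\|_\infty\le\|Ex\|_1/n\le2r\|x\|_\infty/n.$$
Hence $r\ge n/2$. \hfill$\Box$

\subsection{Two open problems}

The logarithm in our results enters at one point only. To obtain polynomially many layers we need order $\log n$ disjoint sets of directions, and to apply Theorem \ref{t:matching} each of them must have more than $k^2$ elements.

\begin{problem}
Is there a constant $c>0$ such that Theorem \ref{t:cycles} holds for all $1\le k\le c\sqrt n$?
\end{problem}

We do not know whether Theorem \ref{t:dirac} needs a separate degree condition at all. For perfect matchings, the condition on cuts is enough. Indeed, let $U$ be an independent set of $G$ with $|U|>2^{n-1}$, and let $S$ consist of the even vertices in $U$ and the odd vertices outside $U$. Then $\partial S$ consists of the edges of $Q^n$ inside $U$ and those inside $V\setminus U$. Since $Q^n$ is regular, there are more edges of the first kind, so $G$ misses more than half of $\partial S$.

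\begin{problem}
Let $\epsilon>0$ be fixed and let $n$ be large. Is every spanning subgraph $G$ of $Q^n$ which satisfies $|\partial_GS|\ge(1/2+\epsilon)|\partial S|$ for all $S\subseteq V$ hamiltonian?
\end{problem}

\begin{thebibliography}{99}

\bibitem{AKS} M. Ajtai, J. Koml\'os and E. Szemer\'edi, Largest random component of a $k$-cube, {\em Combinatorica} 2 (1982), 1--7.

\bibitem{CL} M. Y. Chan and S.-J. Lee, On the existence of Hamiltonian circuits in faulty hypercubes, {\em SIAM J. Discrete Math.} 4 (1991), 511--527.

\bibitem{CFGS} F. R. K. Chung, Z. F\"uredi, R. L. Graham and P. Seymour, On induced subgraphs of the cube, {\em J. Combin. Theory Ser. A} 49 (1988), 180--187.

\bibitem{CEGKO} P. Condon, A. Espuny D\'iaz, A. Gir\~ao, D. K\"uhn and D. Osthus, Hamiltonicity of random subgraphs of the hypercube, arXiv:2007.02891.

\bibitem{DDGS} D. Dimitrov, T. Dvo\v r\'ak, P. Gregor and R. \v Skrekovski, Gray codes avoiding matchings, {\em Discrete Math. Theor. Comput. Sci.} 11 (2009), 123--148.

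\bibitem{DS} J. Dybizba\'nski and A. Szepietowski, Hamiltonian cycles and paths in hypercubes with disjoint faulty edges, arXiv:1811.11516.

\bibitem{Ha} L. H. Harper, Optimal assignments of numbers to vertices, {\em J. Soc. Indust. Appl. Math.} 12 (1964), 131--135.

\bibitem{Hu} H. Huang, Induced subgraphs of hypercubes and a proof of the Sensitivity Conjecture, {\em Ann. of Math.} 190 (2019), 949--955.

\bibitem{JLR} S. Janson, T. \L uczak and A. Ruci\'nski, {\em Random Graphs}, Wiley, New York, 2000.

\bibitem{LS} C. Lee and B. Sudakov, Dirac's theorem for random graphs, {\em Random Structures Algorithms} 41 (2012), 293--305.

\bibitem{Lo} E. Long, Long paths and cycles in subgraphs of the cube, {\em Combinatorica} 33 (2013), 395--428.

\bibitem{SV} B. Sudakov and V. H. Vu, Local resilience of graphs, {\em Random Structures Algorithms} 33 (2008), 409--433; arXiv:0706.4104.

\end{thebibliography}

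\end{document}
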